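\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\fg}{\mathfrak g}
\newcommand{\dg}{\dot{\mathfrak g}}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CO}{\mathcal O}
\newcommand{\bh}{\mathbf h}
\newcommand{\bff}{\mathbf f}
\newcommand{\bL}{\bar L}
\newcommand{\Wo}{W^\circ}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\rd}{\mathrm d}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
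\newtheorem{cort}[thm]{Corollary}
\newtheorem{lemt}[thm]{Lemma}
\newtheorem{prpt}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfnt}[thm]{Definition}
\numberwithin{equation}{section}

\title[Classification of quantizations]{Twisted toroidal Lie algebras and the classification of their quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\wh\fg[\mu]$ be a twisted or untwisted toroidal Lie algebra of nullity $2$, other than a covering of $\mathfrak{sl}_2$ over a quantum torus. We classify, over an arbitrary formal base, the deformations of its enveloping algebra to which the action of the ambient extended affine Lie algebra lifts. All of them come from the quantum toroidal algebra by a central change of parameters and a bicharacter twist. In particular there are two essential parameters in type $A$ and only one in every other type.
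\end{abstract}
\maketitle

\section{Introduction}

Let $\fg$ be the derived algebra of an affine Kac-Moody algebra, $\mu$ a non-transitive diagram automorphism, and $L=\wh\fg[\mu]$ the universal central extension of the $\mu$-twisted loop algebra of $\fg$. With quantization in view, Chen, Jing, Kong and Tan \cite{CJKT1} extended the Moody-Rao-Yokonuma (MRY) presentation \cite{MRY} to these algebras. By \cite{ABP}, their centerless quotients exhaust the centerless cores of extended affine Lie algebras (EALAs) of nullity $2$, apart from $\mathfrak{sl}_n(\C_q)$ with $q$ not a root of unity.

Quantum toroidal algebras with classical limit $U(L)$ were defined by generators and relations in \cite{GKV} in the untwisted case and in \cite{CJKT3} in general. In type $A$ they admit a second parameter \cite{GKV,VV}. The problem behind these constructions, formulated in \cite[\S 1.2]{CJKT2}, is to decide what the right deformation of an EALA is. It is also suggested in \cite{CJKT3}, on the evidence of the classification of the Lie algebras, that a second parameter should exist only in type $A$. To settle these questions one has to know which other deformations the associative algebra $U(L)$ has.

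In this paper we classify the quantizations of $L$. The maximal EALA with core $L$ is an extension $E$ of the Lie algebra $\Wo$ of divergence-free vector fields on a $2$-torus by $L$ (\cite{N}). We call a flat deformation of $U(L)$ a {\it quantization} if the derivations in $\Wo$ lift to it. No coproduct, grading or shape of relations is assumed. We prove the following.
\begin{itemize}
\item The quantum toroidal algebra is a quantization (Theorem \ref{main1}).
\item Every quantization, in any number of formal parameters, is obtained from it by substituting central series for its parameters and twisting by a bicharacter. These data are a complete invariant (Theorem \ref{main2}).
\item Every infinitesimal deformation of $U(E)$, of any order and with no further hypothesis, contains the quantum toroidal algebra for a unique value of its parameters (Theorem \ref{main3}).
\end{itemize}
It follows that the quantum toroidal algebra itself has no further parameter at generic values of those it has (Corollary \ref{cor}). This confirms the expectation of \cite{CJKT3}. To our knowledge the classification is new already for the untwisted simply-laced types. We do not treat $\mathfrak{sl}_2(\C_q)$, nor $\mathfrak{sl}_n(\C_q)$ with $q$ not a root of unity.

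The closest earlier result we know is Costello's uniqueness theorem \cite{Co} for deformed double current algebras of type $A$, which concerns deformations defined uniformly for all $\mathfrak{gl}_{K+R|R}$. Double affine Hecke algebras were characterized as universal deformations in \cite{Ob,Gr}. In our situation both the center and the second Hochschild cohomology of $U(L)$ are infinite dimensional. We compute the latter by localizing along diagonals, in the spirit of Gelfand and Fuks \cite{Fu}. The vector fields are lifted by dividing commutators with almost central elements, a device familiar from \cite{DK}. Since the classical limit alone does not give flatness, we include a proof of it. This proof combines the shuffle pairing (see \cite{En,NW}) with the vertex operator method used in \cite{GRW} for simply-laced affine Yangians (see also \cite{YZ}).

Section 2 collects what we need about $L$, and Section 3 states the main results. The cohomology is computed in Section 4. We prove Theorem \ref{main1} in Section 5, and Theorems \ref{main2} and \ref{main3} in Section 6.

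Unadorned tensor, symmetric and exterior powers are taken over $\C$. For $m,a\in\Z^2$ we write $m\wedge a=m_1a_2-m_2a_1$.

\section{Twisted toroidal Lie algebras}

\subsection{The Lie algebra $\wh\fg[\mu]$}
Let $\fg$ be of type $X_n^{(r)}$, with Cartan matrix $(a_{ij})_{i,j\in I}$ and null root $\delta=\sum\mathsf a_i\al_i$. Let $\mu$ have order $N$, and put $\xi=e^{2\pi\sqrt{-1}/N}$. We say that $(\fg,\mu)$ is of {\it type $A$} if $\fg$ is of type $A_\ell^{(1)}$ and $\mu$ is a rotation, possibly trivial. {\it Throughout, we assume that in type $A$ the rotation $\mu$ has at least three orbits.} In particular $\fg$ is not of type $A_1^{(1)}$. Choose positive integers $r_i$ such that $b_{ij}=r_ia_{ij}$ is symmetric. The $r_i$ are totally ordered by divisibility, and $b_{ij}=-\max(r_i,r_j)$ when $a_{ij}<0$.

Let $\check I$ be a set of orbit representatives, and let $N/d_i$ be the size of the orbit of $i$. By \cite[Theorem 3.6]{CJKT1}, the algebra $L=\wh\fg[\mu]$ is presented by generators $x^\pm_{i,m},h_{i,m},c$ and the MRY relations (T0)--(T6). We have $x^\pm_{i,m}=0$ unless $d_i\mid m$. There is a triangular decomposition $L=\fn^-\oplus\mathfrak h\oplus\fn^+$, where $\fn^\pm$ is generated by the $x^\pm_{i,m}$. Put $\fb^+=\mathfrak h\oplus\fn^+$ and $U=U(L)$. Let $K$ be the center of $L$, and $\bL=L/K$.

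\subsection{Vector fields}
Let $\dg$ be simple of type $X_n$, and $S=\C[t_1^{\pm1},t_2^{\pm1}]$. Realize $\fg$ modulo its center as a loop algebra of $\dg$ in which the degree in $t_2$ is the height (\cite[Chapter 8]{K}). Then $\mu$ acts by rescaling $t_2$ and by an automorphism of $\dg$. Hence
\[\bL=(S\ot\dg)^G,\]
where $G$ is a finite subgroup of the torus $\operatorname{Spec}S$ which also acts on $\dg$. We have $\dg\ne\mathfrak{sl}_2$. If $\dg=\mathfrak{sl}_m$, then $G$ acts on $\dg$ by inner automorphisms exactly when $(\fg,\mu)$ is of type $A$.

Write $R=S^G=\bigoplus_{a\in\Gamma}\C t^a$, where $\Gamma\subset\Z^2$ has finite index. Let $X=\operatorname{Spec}R$, and let $R_*$ be the span of the $t^a\in R$ with $a\ne0$. By \cite[Theorem 3.3]{CJKT1} and \cite{Su}, we have $L=\bL\oplus K$ with $K=\Omega^1_R/\rd R$, the cocycle being $(y,y')\mapsto(\rd y,y')$. The algebra $L$ is $\Z^2$-graded, and $G$ acts on it through the grading. Thus the $G$-invariant part of a graded space is the part with degrees in $\Gamma$.

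The degree zero part $K_0$ of $K$ is spanned by $c$ and $\sum\mathsf a_ir_ih_{i,0}$. For $0\ne m\in\Gamma$, the part $K_m$ is spanned by the element $k_m$ with $\rd k_m=t^m\,\rd\log t_1\wedge\rd\log t_2$. Put
\[Z=S(K),\qquad \CC=S(K_0),\qquad W=\operatorname{Der}R=R\p_1\oplus R\p_2,\quad \p_i=t_i\,\p/\p t_i.\]
The Lie algebra $W$ acts on $L$ and kills $K_0$. View $\p\in\C\p_1+\C\p_2$ as a linear form on $\Z^2$, and let $\Wo$ be the kernel of the surjection $\dv:W\to R_*$, $t^a\p\mapsto\p(a)t^a$. It has the basis
\[\p_1,\quad\p_2,\quad v_m=t^m\p_m\quad(0\neq m\in\Gamma),\qquad\text{where }\p_m=m_1\p_2-m_2\p_1.\]
For $m+a\ne0$ one has
\begin{equation}\label{act}\begin{gathered}
(t^a\p)k_m=\p(m+a)\,k_{m+a},\qquad v_m(t^a)=(m\wedge a)\,t^{m+a},\\
[v_m,t^a\p]=t^{m+a}\big((m\wedge a)\p-\p(m)\p_m\big).
\end{gathered}\end{equation}

We shall use the following {\it large degree argument} several times. A tensor involves only finitely many homogeneous basis vectors. A derivation of large degree replaces one factor by vectors which did not occur before, so the terms coming from factors of different degrees cannot cancel.

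\begin{lemt}\label{inv}
Let $M$ be a $\CC$-module, and let each of $Y_1,\dots,Y_p$ be $R_*$ or $W$. The space of $\Wo$-invariants in $(M\ot_\CC Z)\ot Y_1\ot\cdots\ot Y_p$ is $M$ if $p=0$, and is zero if $p>0$.
\end{lemt}
\begin{proof}
By \eqref{act}, no $k_a$, and no non-zero homogeneous element of $R_*$ or $W$, is killed by $v_m$ for all large $m$. Apply the large degree argument to the $v_m$.
\end{proof}

\subsection{Finite presentation}
\begin{lemt}\label{fp}
The Lie algebra $L$ is finitely presented.
\end{lemt}
\begin{proof}
For $i\in\check I$, the $x^\pm_{i,m}$ generate a derived affine algebra $\fk_i$ of type $A_1^{(1)}$ or $A_2^{(2)}$, which is finitely presented. By the MRY presentation, $L$ is the free product of the $\fk_i$ modulo the identification of their elements $c$ and the following relations for $i\ne j$. Relation (T2) prescribes $[h_{i,m},h_{j,n}]\in\C c$, and (T3) prescribes $[h_{i,m},x^\pm_{j,n}]\in\C x^\pm_{j,m+n}$. Relation (T4) is $[x^+_{i,m},x^-_{j,n}]=0$, and (T5) is $(\ad x^\pm_{i,0})^{1-\check a_{ij}}x^\pm_{j,n}=0$. Impose these only for $|m|,|n|\le M$, where $M\gg M_0\gg0$. We derive the others.

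Applying $\ad h_{j,\pm N}$ gives (T3) for $|m|\le M_0$ and all $n$. Hence the kernel of the linear map $z^mw^n\mapsto[x^+_{i,m},x^-_{j,n}]$ is stable under multiplication by $az^{lN}+bw^{lN}$ and $a'z^{lN}+b'w^{lN}$ for $l=\pm1,\pm2$. Here $a,b'>0$, and $a',b$ are both positive or both zero. The ring $\C[z^{\pm1},w^{\pm1}]$ is finite over the subring generated by these elements, so (T4) follows. The operators $\ad x^\pm_{i,0}$ are nilpotent on a set of generators, so (T5) follows from (T4) and $\mathfrak{sl}_2$-theory.

Now $x^-_{j,n}$ generates a quotient of a global Weyl module for $\fk_i/\C c$. The algebra through which the $h_{i,m}$ act on the highest weight space of this module is finitely generated (\cite{CP,FMS}). So $\ad h_{i,m}$ acts on $x^-_{j,n}$ as a universal polynomial in the $\ad h_{i,m'}$ with $|m'|\le M_0$. The same identity holds in $L$, which gives (T3) for all $m$. The case of $x^+_{j,n}$ is symmetric.
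\end{proof}

Consequently, for $i\le2$, the functor $H^i(L,-)$ commutes with direct sums and directed unions, and it takes graded modules to graded spaces. Moreover $H^i(L,M)$ is a subquotient of a finite power of $M$.

\section{Quantum toroidal algebras and their universal property}

\subsection{The algebra $A$}
In type $A$ put $\nu=2$ and $\bh=(\hbar,\ve)$, and let $m_{ij}=\pm1$ if $j=i\pm1$ and $m_{ij}=0$ otherwise. In the other types put $\nu=1$, $\bh=\hbar$ and $\ve=m_{ij}=0$. Set
\[\CO_0=\C[[\bh]],\qquad\Delta=\hbar^2-\ve^2,\qquad q=e^\hbar,\qquad q_i=q^{r_i}.\]
With $b^{(k)}_{ij}=b_{i\mu^k(j)}$ and $\xi^{(k)}_{ij}=\xi^k\exp(\ve m_{i\mu^k(j)})$, define
\[F_{ij}(z,w)=\prod_k\big(z-\xi^{(k)}_{ij}q^{b^{(k)}_{ij}}w\big),\qquad
g_{ij}(u)=\prod_k\frac{q^{b^{(k)}_{ij}}-\xi^{(k)}_{ij}u}{1-\xi^{(k)}_{ij}q^{b^{(k)}_{ij}}u},\]
where $k$ runs over the elements of $\Z/N\Z$ with $b^{(k)}_{ij}\ne0$.

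Let $A$ be the twisted quantum affinization of \cite{CJKT3}, taken without its two degree derivations. In type $A$ we include the parameter $\ve$ as in \cite{GKV,VV}. Thus $A$ is a complete $\CO_0$-algebra generated by $x^\pm_{i,m}$, $h_{i,m}$ and a central element $c$. We recall only the relations that we use. The $h_{i,m}$ satisfy Heisenberg relations, (T0) and the action of $h_{i,0}$ are undeformed, and for $m\ne0$
\begin{equation}\label{hx}
[h_{i,m},x^\pm_{j,n}]=\pm\frac{q^{\mp|m|c/2}}m\sum_k(\xi^{(k)}_{ij})^m\,
\frac{q^{mb^{(k)}_{ij}}-q^{-mb^{(k)}_{ij}}}{q_i-q_i^{-1}}\,x^\pm_{j,m+n}.
\end{equation}
The commutators $[x^+_{i,m},x^-_{j,n}]$ lie in the closed subalgebra $A^0$ generated by $c$ and the $h_{i,m}$. Modulo $c$, the currents $x_i^\pm(z)=\sum x^\pm_{i,m}z^{-m}$ satisfy
\begin{equation}\label{xx}
[x_i^+(z),x_j^-(w)]=\sum_{k:\,\mu^k(j)=i}\delta(\xi^kw/z)\,\frac{\phi_i^+(z)-\phi_i^-(z)}{q_i-q_i^{-1}},
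\end{equation}
where $\phi_i^\pm(z)=q_i^{\pm h_{i,0}}\exp\big(\pm(q_i-q_i^{-1})\sum_{\pm m>0}h_{i,m}z^{-m}\big)$. Let $A^\pm$ be the closed subalgebra generated by the $x^\pm_{i,m}$. The exchange and Serre relations enter only through the following result.

\begin{prpt}[{\cite[Sections 4 and 7]{CJKT3}}]\label{known}
We have $A/(\bh)=U$. Multiplication gives an isomorphism $A^-\wh\ot A^0\wh\ot A^+\cong A$ over $\CO_0$, and $A^0$ is defined by \textup{(T0)} and its Heisenberg relations.
\end{prpt}

The parameter $\ve$ does not affect this. The verification (see also \cite{He}) involves two orbits at a time, and on two orbits $\ve$ is removed by rescaling the argument of a current.

\subsection{The main theorems}
Let $\CO$ be a complete noetherian local $\C$-algebra with maximal ideal $\fm$ and residue field $\C$. A {\it deformation} of $U$ over $\CO$ is an associative $\CO$-bilinear product on $\CO\wh\ot U=\varprojlim\,\CO/\fm^n\ot U$ which reduces to that of $U$. Isomorphisms of deformations are required to be the identity modulo $\fm$.

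\begin{dfnt}
A {\it quantization} of $L$ over $\CO$ is a deformation of $U$ such that every $v\in\Wo$ is the reduction of an $\CO$-linear derivation.
\end{dfnt}

Some such condition is needed to exclude the many twists of $U$ by commuting vector fields, which have nothing to do with $\dg$.

\begin{thm}\label{main1}
The algebra $A$ is a quantization of $L$ over $\CO_0$. More precisely, it is a deformation of $U$, and there is $\kappa\in\C^\times$ such that every $k_m$ has a homogeneous lift $\wt k_m$ with $\ad\wt k_m=\kappa\Delta\,\wt v_m$, where $\wt v_m$ is a derivation lifting $v_m$.
\end{thm}

Using ordered monomials, we identify $A$ with $U[[\bh]]$ so that its product $*_\bh$ is graded and $\CC$-bilinear. Put $\fm_\CC=\fm\wh\ot\CC$. For $\bff\in(\fm_\CC)^{\oplus\nu}$ and $\theta\in\fm_\CC$, let $A^{\bff,\theta}$ be the deformation over $\CO$ with product
\[u\cdot u'=e^{\theta\,(a\wedge a')}\;u*_\bff u',\qquad\deg u=a,\ \deg u'=a'\in\Z^2.\]
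The following is the central result of the paper.

\begin{thm}\label{main2}
The assignment $(\bff,\theta)\mapsto A^{\bff,\theta}$ is a bijection from
\[\{(\bff,\theta)\mid\bff\in(\fm_\CC)^{\oplus\nu},\ \theta\in\Delta(\bff)\,\fm_\CC\}\]
onto the set of isomorphism classes of quantizations of $L$ over $\CO$.
\end{thm}

\begin{cort}\label{cor}
\textup{(a)} After the degree derivations are adjoined, every quantization becomes isomorphic to the quantum toroidal algebra with $\bh=\bff$.

\textup{(b)} Let $\CA$ be any $\Z^2$-graded deformation of $U$ over $\CO_0[[u]]$ with $\CA/(u)=A$. After the substitution $u=\Delta s$, it is isomorphic to some $A^{\bff,\theta}$ over $\CO_0[[s]]$.

\textup{(c)} Every isomorphism $\wh\fg'[\mu']\cong\wh\fg[\mu]$ lifts to an isomorphism of the quantum toroidal algebra of $(\fg',\mu')$ with a unique $A^{\bff,\theta}$.
\end{cort}
\begin{proof}
For (a), the map $u\mapsto ue^{\theta\p_a}$, where $a=\deg u$, removes the twist. In (b), the product is congruent to $*_\bh$ modulo $\Delta s$. So $(\kappa\Delta)^{-1}\ad\wt k_m$ is still a derivation lifting $v_m$, and Theorem \ref{main2} applies. For (c), note that $W=\operatorname{Der}L/\ad L$ (Proposition \ref{cohU}), and that $\Wo$ is intrinsic since automorphisms of the centroid $R$ preserve $\pm\rd\log t_1\wedge\rd\log t_2$.
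\end{proof}

Part (c) explains, up to a central change of parameters, the symmetries constructed in the untwisted case by Miki \cite{Mi} and Laurie \cite{La}.

Finally, let $E$ be a Lie algebra containing $L$ as an ideal, such that the adjoint action identifies $E/L$ with $\Wo\subset\operatorname{Der}L/\ad L$. The maximal EALAs with core $L$ have this form, for any affine cocycle (\cite{N}).

\begin{thm}\label{main3}
Let $\CO$ be artinian, and let $\CE$ be any deformation of $U(E)$ over $\CO$. There is a unique $\bff$ such that the inclusion $U\subset U(E)$ lifts to a homomorphism $A^{\bff,0}\to\CE$.
\end{thm}

We do not determine which $\bff$ occur in Theorem \ref{main3}.

\section{Cohomology of $\wh\fg[\mu]$}

\subsection{Evaluation modules}
In this subsection we may replace $\C$ by any algebraically closed extension. For $x\in X$, the fiber $\bL(x)$ is isomorphic to $\dg$. Put $V=\bL(x_1)\ot\cdots\ot\bL(x_k)$. Clearly $V^L=0$ if one of the points differs from all the others.

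Suppose that the points are distinct, and let $\fa\subset R$ be their ideal. Then $\bL/\fa^n\bL\cong\bigoplus_a R/\fm_{x_a}^n\ot\dg$. Let $\fu_n$ be the universal central extension of this algebra. There is a natural map $L\to\fu_n$.

\begin{lemt}\label{local}
For $i\le2$, every class in $H^i(L,V)$ comes from some $H^i(\fu_n,V)$.
\end{lemt}
\begin{proof}
Put $\fb=\fa^2$. A $1$-cocycle maps $K$ into $V^L=0$, and then it kills $[\fa\bL,\fa\bL]=\fb\bL$. This settles $i=1$.

Consider an extension of $L$ by $V$, and let $Y$ be the preimage of $K$. Each element of $Y$ defines a $1$-cocycle $L\to V$ by the bracket. So $Y$ is abelian, and is an $\bL$-module killed by $\fb\bL$. Dividing by $Y^{\bL}$, we obtain an extension $\mathfrak e$ of $\bL$ by a module $Y'\supset V$. This module has no invariants, because $\bL$ is perfect. It suffices to find an ideal $\mathfrak j$ of $\mathfrak e$ mapping isomorphically onto some $\fa^n\bL$. Indeed, $\mathfrak e/(\mathfrak j+V)$ is then a central extension of $\bL/\fa^n\bL$, and our extension is pulled back from $\mathfrak e/\mathfrak j$ through $\fu_n$.

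For $u,u'\in\fb\bL$ let $B(u,u')\in\mathfrak e$ be the bracket of any lifts. For $f\in R$ put $D(u,u')=B(fu,u')-B(u,fu')\in Y'$. This form is symmetric. The Jacobi identity for $fu_3,u_1,u_2$ gives
\[D([u_1,u_2],u_3)=\sum_{\mathrm{cyclic}}B(f[u_1,u_2],u_3).\]
So $D$ is invariant under $\fb\bL$, and hence $D(gu,u')=D(u,gu')$ for $g\in R$ and $u\in\fb^2\bL$. For such $u$, and for $g\in\fb$ and $y\in\bL$, we get
\[y\cdot D(gu,u')=D([gy,u],u')+D(u,[gy,u'])=0.\]
Thus $D(\fb^3\bL,\fb\bL)=0$, and $B$ defines an equivariant map on $Q=\fb^3\bL\ot_R\fb\bL$. Let $Q_0$ be the kernel of the bracket $Q\to\bL$. For $\zeta\in Q_0$ and $g\in\fb$ we have $y\cdot B(g\zeta)=(gy)\cdot B(\zeta)=0$, so $B(\fb Q_0)=0$. By the Artin-Rees lemma, $\fb^sQ\cap Q_0\subset\fb Q_0$ for large $s$. Take $\mathfrak j=B(\fb^sQ)$.
\end{proof}

\begin{lemt}\label{fiber}
Let the points $x_1,\dots,x_k$ be distinct.

\textup{(a)} $H^i(L,V)=0$ if $i\le2$ and $i<k$.

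\textup{(b)} If $k=2$, the cup product $T_{x_1}X\ot T_{x_2}X\to H^2(L,V)$ is bijective.

\textup{(c)} If $k=1$, then $\dim H^2(L,V)^G\le\nu-1$.
\end{lemt}
\begin{proof}
The summand of $\fu_n$ at $x$ has $H^0=0$ and $H^1=T_xX$ with coefficients in $\dg$. So Lemma \ref{local} and the K\"unneth formula give (a) and the surjectivity in (b). If a sum of cup products is the coboundary of $\chi$, then $\chi(K)\subset V^L=0$. The sum then vanishes on the pairs $(fy,f'y)$ with $f,f'\in\fa$ and $y\in\bL$. This proves injectivity.

For (c), put $J=R/\fm_x^n$, and take a $G$-invariant class on $\fu_n$. We may represent it by a $\dg$-invariant cocycle $\omega$ which vanishes when one argument lies in $\dg$.

Suppose first that $\dg\ne\mathfrak{sl}_m$. Then $\operatorname{Hom}_{\dg}(\dg\ot\dg,\dg)$ is spanned by the bracket. So $\omega(ay,by')=p(a,b)[y,y']$, and $\omega(z,ay)=p'(z,a)y$ for central $z$. Apply the cocycle identity to $ah,bh,b'h'$, where $h,h'$ are orthogonal Cartan elements with $(h,h)\ne0$. It gives $p'=0$. The identity then says that $p$ defines a commutative associative square-zero extension of $J$. The map from the completed local ring of $X$ to $J$ lifts to this extension, since $X$ is smooth. So the class vanishes on $L$.

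If $\dg=\mathfrak{sl}_m$, the extension is graded by the root system $A_{m-1}$. By \cite{BM} it is determined, up to central isogeny, by a coordinate algebra $\wt J$, which is associative for $m\ge4$ and alternative for $m=3$. Here $\wt J$ is an extension of $J$ by a one dimensional ideal. The commutator of lifts of two local coordinates is a linear function of the class. If it vanishes, these lifts generate a commutative associative algebra by Artin's theorem, and the class vanishes on $L$ as before. So the dimension is at most one. An outer automorphism of $\dg$ replaces $\wt J$ by its opposite. Hence outside type $A$ the commutator vanishes on $G$-invariant classes.
\end{proof}

\subsection{The enveloping algebra}
Let $P=\Lambda^2_RW$ be the module of bivector fields, and $\varpi$ its generator $\p_1\wedge_R\p_2$. We have $w\varpi=-\dv(w)\varpi$ for $w\in W$.

\begin{prpt}\label{tensor}
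\textup{(a)} $H^1(L,\bL)=W$. The $W$-module $H^2(L,\bL)^G$ is $P$ in type $A$ and zero otherwise. Its classes are represented by cocycles on $\bL$.

\textup{(b)} $H^i(L,S^k\bL)=0$ if $i\le2$ and $i<k$.

\textup{(c)} $H^2(L,S^2\bL)$ is the direct sum of $\Lambda^2W$, embedded by cup products, and a $W$-module which embeds in $P$.
\end{prpt}
\begin{proof}
(a) A $1$-cocycle is a derivation of $\bL$, and so it induces a derivation of the centroid $R$. The $R$-linear derivations are inner, since this holds after base change to $S$. This gives $H^1$.

The $R$-module $H^2(L,\bL)^G$ is graded, hence free. Its rank is at most $\nu-1$, by Lemma \ref{fiber}(c) at the generic point. In type $A$, a bivector $\pi$ defines the Moyal cocycle $(ay,by')\mapsto\pi(a,b)(yy'+y'y)_0$, where the subscript denotes the traceless part. Evaluation on pairs $(fy,f'y)$ as above shows that it is non-trivial for $\pi\neq0$. An injective graded map of graded $R$-modules of rank one is bijective.

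(b) The $R^{\ot k}$-module $M=\bL^{\ot k}$ is free, and $L$ acts on it linearly. So its Cousin resolution
\[0\to M\to M^0\to M^1\to\cdots,\qquad M^j=\bigoplus_{\operatorname{ht}\mathfrak p=j}H^j_{\mathfrak p}(M_{\mathfrak p}),\]
is a resolution by $L$-modules. The summand at $\mathfrak p$ is a union of iterated extensions of the fiber of $M$ at $\mathfrak p$. Since $\dim X=2$, a point of $X^k$ of codimension at most $2$ either has distinct coordinates or is the generic point of a diagonal $x_a=x_b$, which has codimension $2$. Lemma \ref{fiber}(a) now gives $H^i(L,M^j)=0$ when $i+j\le2$ and $i+j<k$. This proves (b), as $S^k\bL$ is a direct summand of $M$.

(c) Let $k=2$. The same resolution embeds the torsion submodule of $H^2(L,M)$ in the $L$-invariants of the second local cohomology of $M$ along the diagonal. This local cohomology is filtered by pole order, with quotients $\bL\ot_R\bL\ot_RP\ot_RS_R^jW$ for $j\ge0$. The leading term of an invariant is $\Omega\ot\sigma$, where $\Omega$ is the Casimir tensor. Suppose $j\ge1$, and apply $fy$ with $f\in\fm_x$. The term of order $j-1$ at $x$ is $[y\ot1,\Omega]$ times the contraction of $\sigma$ with $\rd f$. Its vanishing for all $x,f,y$ forces $\sigma=0$. So the invariants are $\Omega\ot P$.

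The quotient of $H^2(L,M)$ by its torsion is finitely generated and torsion free. By Lemma \ref{fiber}(b), the free module $W\ot W$ maps to it isomorphically at the generic point, and injectively on the fibers at points of codimension one. So this map is an isomorphism in codimension one, and hence everywhere. Taking invariants under the flip gives (c).
\end{proof}

\begin{prpt}\label{cohU}
Let $U'$ and $Z'$ be the quotients of $U$ and $Z$ by an ideal of $\CC$. Then $H^0(L,U')=Z'$ and $H^1(L,U')=Z'\ot W$. The space $H^2(L,U')^G$ has a two-step filtration whose quotients embed, compatibly with $Z'$ and $W$, in
\[Z'\ot H^2(L,\bL)^G\qquad\text{and}\qquad Z'\ot(\Lambda^2W\oplus P).\]
\end{prpt}
\begin{proof}
The PBW filtration of $U'$ over $Z'$ has quotients $Z'\ot S^k\bL$. Use Proposition \ref{tensor}, the equalities $H^1(L,\C)=H^2(L,\C)=0$, and the fact that $Z'\ot W$ acts on $U'$ by derivations.
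\end{proof}

\section{Proof of Theorem \ref{main1}}

\subsection{Flatness}
We shall construct enough linear forms on $A^+$. Fix $i_1,\dots,i_n\in\check I$ and variables $z_1,\dots,z_n$. All functions below depend on $z_a$ through $z_a^{d_{i_a}}$. For a rational function $p$, define a linear form on the free algebra generated by the $x^+_{i,m}$ ($i\in\check I$, $d_i\mid m$) by
\[\Phi_p\big(x^+_{j_1}(w_1)\cdots x^+_{j_n}(w_n)\big)=\sum_\sigma p\,\big|_{z_{\sigma(s)}=w_s}\prod_{s<s',\ \sigma(s)>\sigma(s')}g_{j_sj_{s'}}(w_{s'}/w_s).\]
Here $\sigma$ runs over the permutations with $i_{\sigma(s)}=j_s$, and we expand in $|w_1|\gg\cdots\gg|w_n|$. The form vanishes on words of other lengths. Put
\[F_\sigma=\prod_{s<s'}F_{i_{\sigma(s)}i_{\sigma(s')}}(z_{\sigma(s)},z_{\sigma(s')}).\]
The function $g_{ij}(w/z)$ is a unit of $\CO_0$ times $F_{ji}(w,z)/F_{ij}(z,w)$. So the $\sigma$-term of $\Phi_{H/F_1}$ is a unit times $H/F_\sigma$.

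\begin{lemt}\label{descend}
Let $H$ be a Laurent polynomial over $\CO_0$ which lies in the ideal generated by the $F_\sigma$ over the fraction field of $\CO_0$. Then $\Phi_{H/F_1}$ defines a linear map $A^+\to\CO_0$.
\end{lemt}
\begin{proof}
For $u\in A^+$, project $u\,x^-_{i_1,m_1}\cdots x^-_{i_n,m_n}$ to $A^0$ by Proposition \ref{known}. Then set $c=0$, $h_{i,m}=0$ for $m\ne0$, and $h_{i,0}=\lambda_i\in\C$ for $i\in\check I$. This gives a linear form on $A^+$. By \eqref{xx} it is a Laurent polynomial of bounded degree in the $q_i^{\lambda_i}$. Its lowest coefficient comes from the terms which involve only $\phi^-$. Since $\phi_i^-(z)x_j^-(w)=g_{ji}(z/w)x_j^-(w)\phi_i^-(z)$ modulo $c$, this coefficient is a non-zero multiple of $\Phi_p$ with $p=\prod z_a^{m_a}$.

By interpolation, $\Phi_p$ kills the relations of $A^+$ for every Laurent polynomial $p$. Since $g_{ij}(u)g_{ji}(u^{-1})=1$, the form $\Phi_{pF_\sigma/F_1}$ is a multiple of $\Phi_p$ for the reordered sequence of indices. So $\Phi_{H/F_1}$ kills the relations, and it clearly has values in $\CO_0$.
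\end{proof}

A {\it label} of color $i\in I$ is an interval $Y=[r_il,r_i(l+1))$ with $l\in\Z$. Any two labels are nested or disjoint. For labels $Y,Y'$ of colors $i,j$, put
\[\wt a(i,Y;j,Y')=\begin{cases}2&\text{if }i=j\text{ and }Y=Y',\\-1&\text{if }a_{ij}<0\text{ and }Y\cap Y'\ne\emptyset,\\0&\text{otherwise.}\end{cases}\]
Give each $z_a$ a label $Y_a$ of color $i_a$. For a complex Laurent polynomial $p_0$, put
\begin{equation}\label{vertex}
p=p_0\prod_{a<b}\ \prod_{k\in\Z/N\Z}(z_a-\xi^kz_b)^{\wt a(i_a,Y_a;\,\mu^k(i_b),Y_b)}.
\end{equation}
Let $\bar\Phi_p$ be defined like $\Phi_p$, with all $g_{ij}$ replaced by $1$.

\begin{lemt}\label{lift}
For $p$ as in \eqref{vertex}, $\bar\Phi_p$ is the reduction of a linear map $A^+\to\CO_0$.
\end{lemt}
\begin{proof}
For $a\ne b$, call $b^{(k)}_{i_ai_b}$ the {\it weight} of the $k$-th linear factor of $F_{i_ai_b}(z_a,z_b)$. Let $H$ be the product of those factors for which $Y_a$ lies entirely to the left of $Y_b$, or for which $Y_a=Y_b$ and the weight is positive. Modulo $\bh$, the function $p$ is a Laurent polynomial times $H/F_1$. By Lemma \ref{descend}, it suffices to show that $H$ lies in the ideal of the $F_\sigma$ locally at each geometric point of the torus.

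At such a point draw an arrow $a\to b$ for each vanishing factor which does not occur in $H$. The weights along a directed cycle add up to zero, since otherwise a non-zero power of $q$ would be a root of unity times a power of $e^\ve$. Let $y_a$ be twice the midpoint of $Y_a$. An arrow of positive weight has weight $2r_{i_a}\le y_a-y_b$. An arrow of negative weight has weight
\[-\max(r_{i_a},r_{i_b})<-|r_{i_a}-r_{i_b}|\le y_a-y_b.\]
A directed cycle would contain an arrow of negative weight, and summing would give $0<0$. So there is an ordering $\sigma$ in which all arrows point backwards. Then $F_\sigma$ divides $H$ in the local ring.
\end{proof}

\begin{lemt}\label{separate}
The forms $\bar\Phi_p$ separate the points of $U(\fn^+)$.
\end{lemt}
\begin{proof}
Their span is closed under convolution, since two sets of labels can be moved apart. By the PBW theorem it suffices to show that their common kernel $\mathfrak j$ in $\fn^+$ is zero. The span is also stable under left and right translations, so $\mathfrak j$ is an ideal of $\fn^+$. It is a sum of root spaces.

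If $\mathfrak j\not\subset K$, then $\mathfrak j$ maps onto some fiber $\bL(x)$, and so it contains a real root vector $y$. Bracketing with $t^mh$, for a Cartan element $h$, gives $t^my\in\mathfrak j$ for all $m\in\Gamma$ with $m_2>0$. Choose a root vector $y'\in\fn^+$ with $(y,y')\ne0$. Then $[t^my,y']-[y,t^my']=(y,y')\,\rd t^m$ is a non-zero element of $\mathfrak j\cap K$ for suitable $m$. It therefore suffices to show that $k_a\notin\mathfrak j$ whenever $a_2>0$.

Here $a_2$ is the height of $n\delta$ for some $n\in r\Z$. Let $\al_i$ be a long simple root. Then $\beta=n\delta-\al_i$ is a long real root (\cite[Proposition 6.3]{K}). For $y\in\fg$ let $y(w)$ be its twisted current in $L$. The coefficient of the double pole of $\bar\Phi_p(e_i(z)e_\beta(w))$ at $z=w$ is a non-zero monomial times $\sum_{a_1}\bar\Phi_p(k_{(a_1,a_2)})w^{-a_1}$, where $a_1$ runs over one class modulo $N$. We show that this coefficient can be made non-zero.

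The vector $e_\beta$ arises from a long simple root vector by steps $e_\gamma\mapsto(\ad e_j)^le_\gamma$ with $l=-\gamma(\al_j^\vee)>0$. On correlation functions, such a step takes the residue at $w$ in $l$ new variables of color $j$. We use only labels contained in $[0,r_i)$, so that color $j$ has $f_j=r_i/r_j$ labels. Call a labeling of the variables {\it balanced} if in each step all $f_j$ labels occur equally often.

Suppose that the labeling is balanced up to $\gamma$. By the definition of $\wt a$, each new variable then has a pole of order $l'=l/f_j$ at $w$. Let $u_s$ be the differences between the new variables and $w$. Up to a holomorphic unit, the integrand is
\[\prod_su_s^{-l'}\prod_{s<s',\ Y_s=Y_{s'}}(u_s-u_{s'})^2.\]
If the label $Y$ occurs $l_Y$ times, this has degree $\sum l_Y^2-ll'-l\ge-l$, with equality only when all $l_Y=l'$. So the residue vanishes unless the step is balanced. In that case it equals $\pm(l'!)^{f_j}$ times the value of the unit. At the end $z$ has a pole of order exactly $-\beta(\al_i^\vee)=2$.

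Now take $p_0=1$, and take for $(i_a,Y_a)$ the colors and labels of a balanced labeling, with the colors moved into $\check I$. The function $p$ is symmetric in variables of equal color and label, and two balanced labelings differ by permutations within the steps. So all the surviving terms of $\bar\Phi_p$ are equal, and $\bar\Phi_p(k_{(a_1,a_2)})\ne0$ for one value of $a_1$. Taking for $p_0$ the powers of $\sum z_a^{\pm N}$ gives all the other values.
\end{proof}

Lift a basis of $U(\fn^+)=A^+/(\bh)$ to $A^+$. The lifts span $A^+$ topologically. A non-trivial relation among them would have a lowest order term in $\bh$, and this term would be killed by every $\bar\Phi_p$ by Lemma \ref{lift}. This contradicts Lemma \ref{separate}. So $A^+$ is topologically free, and by symmetry so is $A^-$. By Proposition \ref{known}, $A$ is a deformation of $U$.

\subsection{Lifting the vector fields}
The derivations $\p_1,\p_2$ lift because $A$ is graded. Next we treat the {\it vertical} elements $k_{(m,0)}$, where $0\ne m\in N\Z$. The element
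\[\sum_{i\in I}\mathsf a_i\,\frac{q_i-q_i^{-1}}{2\hbar}\,h_{i,m}\]
lifts a fixed non-zero multiple of $t_1^m\rd\log t_2=mk_{(m,0)}$. By \eqref{hx}, its commutator with $x^\pm_{j,n}$ is $\pm Nq^{\mp|m|c/2}x^\pm_{j,n+m}$ times
\[\sum_i\mathsf a_ie^{m\ve m_{ij}}\frac{\sinh(m\hbar b_{ij})}{m\hbar}
=m^2\Delta\Big(\frac16\sum_i\mathsf a_ib_{ij}^3+O(\bh)\Big).\]
(In type $A$ the left side is $2(\cosh m\hbar-\cosh m\ve)\sinh(m\hbar)/m\hbar$.) A derivation $x^\pm_{j,n}\mapsto\pm\beta_jx^\pm_{j,n+m}$ with $\beta_{\mu(j)}=\beta_j$ differs from $(\sum\mathsf a_j\beta_j/\sum\mathsf a_j)\,t_1^m\p_2$ by a combination of the $\ad h_{i,m}$. Since $\sum_i\mathsf a_ib_{ij}=0$, we have
\[\sum_{i,j}\mathsf a_i\mathsf a_jb_{ij}^3=\sum_{i\ne j}\mathsf a_i\mathsf a_jb_{ij}(b_{ij}^2-2r_i^2-2r_j^2)>0.\]
After correcting the lifts by multiples of $\Delta$, we obtain Theorem \ref{main1} for the vertical elements, with a constant $\kappa\ne0$ independent of $m$.

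For the other elements we use the triangular decomposition. Let $U^{\le d}$ be the span of the products $uu'$, where $u'\in U(\fb^+)$ and $u\in U(\fn^-)$ has height at least $-d$. Call a derivation $D$ of $U$ {\it positive} if it preserves $U(\fn^+)$ and maps the elements of $\fn^-$ of height $-d$ into $U^{\le d-1}$.

\begin{lemt}\label{positive}
Let $D$ be a positive derivation.

\textup{(a)} The class of $D$ in $Z\ot W$ involves only fields $t^a\p$ with $a_2>0$. Such a class is determined by its values on the vertical elements.

\textup{(b)} If $D$ is inner, then $D=\ad u$ for some $u\in U(\fn^+)$.
\end{lemt}
\begin{proof}
(a) Write the class as $\sum_{a,i}z_{a,i}t^a\p_i$. For large $m$ we have
\[D(k_m)=\sum_ak_{m+a}\sum_i(m+a)_iz_{a,i},\]
and terms with different $a$ cannot cancel. For $m_2\ll0$ positivity excludes the terms with $a_2\le0$. Since $m$ varies over a Zariski dense set, $z_{a,i}=0$ for these $a$. If the expression vanishes for all large vertical $m$, then $z_{a,1}=0$ and $a_2z_{a,2}=0$.

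(b) Let $D=\ad u$. Identify $U$ with $S(L)$ by symmetrization, and fix a homogeneous basis $\{b\}$ of $\bL$. For homogeneous $y\in\bL$ and $m_2\gg0$ we have $(\ad t^my)u\in S(\fn^+)$. The large degree argument gives $\sum_b\p u/\p b\ot[y,b]\in S(\fn^+)\ot\bL$. As $\bL$ is centerless, every $\p u/\p b$ lies in $S(\fn^+)$. So modulo $Z+S(\fn^+)$ we can write $u=\sum z_sy_s$. Here the $z_s$ are distinct monomials in $K\cap\fn^+$, and the $y_s\in\bL$ have only components of height at most $0$. The condition $D(x^-_{j,n})\in U(\fb^+)$ forces $y_s$ to centralize $\fn^-$. The image of $\fn^-$ generates $\bL$ over $R$, so $y_s=0$.
\end{proof}

Let $m_2>0$. Suppose that $k_m$ has a homogeneous lift in $A^+$ which is central modulo $\mathfrak j_s=(\Delta)+(\bh)^s$; this is trivial for $s=1$. Modulo $\mathfrak j_{s+1}$, the commutator with this lift is a derivation with values in $\mathfrak j_s/\mathfrak j_{s+1}\ot U$. Its components are positive, because $[x^+_{i,n},x^-_{j,n'}]\in A^0$. They kill the vertical elements, whose lifts are central modulo $\Delta$. By Lemma \ref{positive} we can correct the lift inside $A^+$ so that it becomes central modulo $\mathfrak j_{s+1}$.

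In the limit we obtain $\wt k_m\in A^+$ which is central modulo $\Delta$. The reduction $D$ of $(\kappa\Delta)^{-1}\ad\wt k_m$ is positive. For vertical $a$, skew-symmetry of the commutator gives $D(k_a)=-v_a(k_m)=v_m(k_a)$. By Lemma \ref{positive}(a), $D-v_m$ is inner, and we correct $\wt k_m$ by a multiple of $\Delta$. The case $m_2<0$ is symmetric. This proves Theorem \ref{main1}.

\section{Proof of Theorems \ref{main2} and \ref{main3}}

We identify the Hochschild cohomology of $U$ with $H^*(L,U)$. The Hochschild differential of a deformation is denoted by $\mathsf b$.

\subsection{First order classes}
Let $\eta_j\in H^2(L,U)$, $1\le j\le\nu$, be the classes of the terms of $*_\bh$ which are linear in $\bh$. For $k\in K$, let $\iota_k:H^2\to H^1$ be contraction with $k$. By Theorem \ref{main1},
\begin{equation}\label{eta}
\Wo\eta_j=0\qquad\text{and}\qquad\iota_k\eta_j=0\quad(k\in K).
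\end{equation}
For a $\Wo$-invariant class $\eta$, define $f\eta$ for $f\in R$ by $1\eta=\eta$ and $\dv(w)\eta=-w\eta$. The map $f\mapsto f\eta$ commutes with $\Wo$.

\begin{prpt}\label{H2}
Cup products and the classes $\eta_j$ give an isomorphism of $\Wo$-modules
\[H^2(L,U)^G\cong(Z\ot\Lambda^2W)\oplus\bigoplus_{j=1}^\nu(Z\ot R)\,\eta_j.\]
\end{prpt}
\begin{proof}
For $\lambda\in K_0^*$, let $U_\lambda$ and $Z_\lambda$ be the corresponding quotients of $U$ and $Z$. Call $\lambda$ {\it good} if no class $o\in H^2(L,U_\lambda)^G$ satisfies $\iota_{k_m}o=v_m$ for all $m$. We claim that the $\eta_j$ are linearly independent in $H^2(L,U_\lambda)$ when $\lambda$ is good.

Suppose that $\sum u_j\eta_j=0$ there, and let $u'\in\C^\nu$ be arbitrary. Then $U\to U_\lambda$ lifts modulo $t^2$ to a graded homomorphism $\varphi$ from $A|_{\bh=tu'}$ to the quotient of $A|_{\bh=t(u+u')}$ at $\lambda$. Let $o$ be the obstruction to lifting it modulo $t^3$. The element $\varphi(\wt k_m)$ is central modulo $t^2$. So it differs from $\wt k_m$ by $t\wt z+O(t^2)$, where $\wt z$ lifts an element of $Z_\lambda$ and is central modulo $t^2$. Comparing commutators gives
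\[\iota_{k_m}o=\pm\kappa\big(\Delta(u+u')-\Delta(u')\big)v_m.\]
Hence $\Delta(u+u')=\Delta(u')$ for all $u'$. Since $\Delta$ is non-degenerate, $u=0$. This proves the claim.

The point $0$ is good. Indeed, $U_0\cong S(L/K_0)$ is graded by polynomial degree, $\iota_k$ preserves this degree, and $v_m$ has degree one. By Proposition \ref{tensor}(a), the contractions of a class of degree one vanish in $H^1(L,\bL)=W$.

By Proposition \ref{cohU} and Lemma \ref{inv}, the invariants in $H^2(L,U_0)^G$ have dimension at most $\nu$. So the $\eta_j$ span them. Take components of combinations of the $\eta_j$ in $U\cong\bigoplus S^nL$. This gives a class $\pi_1\in H^2(L,S^2L)$ with image $\varpi$ in $H^2(L,S^2\bL)$. In type $A$ it also gives a class $\pi_2\in H^2(L,L)$ with image $\varpi$ in $H^2(L,\bL)$. These classes satisfy \eqref{eta}. The cup products and the classes $f\pi_j$ exhaust the bounds in Proposition \ref{cohU}. So the asserted decomposition holds with $\pi_j$ in place of $\eta_j$, both for $U$ and for every $U_\lambda$.

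All the classes $f\pi_j$ have zero contractions. So for any $o$, the classes $\iota_ko$ lie in $Z_\lambda\ot W_o$ for a finite dimensional subspace $W_o\subset W$. Hence every $\lambda$ is good. By Lemma \ref{inv}, the $\eta_j$ are $\CC$-linear combinations of the $\pi_j$. The matrix is invertible at every $\lambda$, hence over $\CC$.
\end{proof}

\subsection{Changes of gauge}
Let $\nabla$ be the $\CC$-linear odd derivation of $Z\ot\Lambda\Wo$ with $\nabla k_m=v_m$ and $\nabla\Wo=0$. It commutes with $\Wo$. By the Poincar\'e lemma, this complex is the direct sum of $\CC\ot\Lambda(\p_1,\p_2)$ and a contractible complex of free $\CC$-modules. Decompose
\[H^1(L,U)=Z\ot W=H_0\oplus H_1\oplus H_2\]
into free $\CC$-modules as follows. Let $H_0=\nabla Z\oplus\CC\p_1\oplus\CC\p_2$, let $H_2$ be a complement of $H_0$ in $Z\ot\Wo$, and let $H_1=Z\ot W'$ for a complement $W'$ of $\Wo$ in $W$.

Consider $A^{\bh,s\Delta}$ over $\CO_0[[s]]$. Its product is congruent to $*_\bh$ modulo $s\Delta$. So by Theorem \ref{main1} each $z\in Z$ has a lift $\wt z$ which is central modulo $\Delta$, and each $v\in\Wo$ lifts to a $\CC$-linear derivation $\wt v$. We lift the elements $\chi$ of $\CC$-bases of $H_0,H_1,H_2$ to $\CC$-linear cochains $\wt\chi$:
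\begin{itemize}
\item For $\chi\in H_0$ we use $\p_i$ and $(\kappa\Delta)^{-1}\ad\wt z$, corrected by inner derivations. Then $\mathsf b\wt\chi=0$.
\item For $\chi=zw\in H_1$ we take $\wt\chi=\chi$. Then $\mathsf b\wt\chi=\sum_j\bh_j\beta_j(\chi)$. By \eqref{eta}, $\beta_j(\chi)$ reduces to a cocycle of class $\pm z\dv(w)\eta_j$.
\item For $\chi=\sum zv\in H_2$ we take $\wt\chi=\sum\wt z\,\wt v$. Then $\mathsf b\wt\chi(u,u')=\sum[u,\wt z]\,\wt v(u')$. So $\mathsf b\wt\chi=\Delta\beta(\chi)$, where $\beta(\chi)$ reduces to a cocycle of class $\pm\kappa\nabla\chi$.
\end{itemize}
For every pair $(\bff,\theta)$ in Theorem \ref{main2}, the algebra $A^{\bff,\theta}$ is a specialization of $A^{\bh,s\Delta}$. So it is a quantization, and it inherits these cochains.

Now let $\CO$ be artinian, and let $0\ne e\in\fm$ satisfy $e\fm=0$. Fix $\CA=A^{\bff,\theta}$. Let $B\subset H^2(L,U)$ consist of the classes of cocycles $\eta$ such that $e\eta=\mathsf b\chi$ for a cochain $\chi:U\to\fm\CA$. In this situation $\exp(\pm\chi)$ carries the product of $\CA$ to that product plus $e\eta$, since the higher terms lie in $e\fm=0$. Put $M=\bigoplus_j\CC\eta_j$ and
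\[N_1=\Big\{\sum u_j\eta_j\in M\ \Big|\ (eu_j)_j\in\fm_\CC\,\bff\Big\},\qquad
N_2=\{u\in\CC\mid eu\in\Delta(\bff)\,\fm_\CC\}.\]

\begin{lemt}\label{gauge}
\textup{(a)} $B=(N_1\ot_\CC Z\ot R_*)\oplus N_2\,\nabla(Z\ot\Wo)$.

\textup{(b)} If $\eta\in H^2(L,U)$ and $\Wo\eta\subset B$, then $\eta\in B+M+N_2\,\p_1\wedge\p_2$.

\textup{(c)} The sum $B+M+\CC\,\p_1\wedge\p_2$ is direct.
\end{lemt}
\begin{proof}
(a) Let $Y$ be a complement of the derivations in $\operatorname{End}U$. By Nakayama's lemma, every cochain $\chi:U\to\fm\CA$ can be written as
\begin{equation}\label{chi}
\chi=\ad u+\sum a_i\wt\chi_i+y,\qquad u\in\fm\CA,\quad a_i\in\fm_\CC,\quad y\in\fm\ot Y,
\end{equation}
where the $\chi_i$ are our basis elements. Then
\[\mathsf b\chi=\sum_{\chi_i\in H_1}\sum_ja_i\bff_j\,\beta_j(\chi_i)+\sum_{\chi_i\in H_2}a_i\Delta(\bff)\,\beta(\chi_i)+\mathsf by.\]
The maps $\beta_j$, $\beta$ and $\mathsf b$ define an $\CO$-linear map from $\CO\ot(H_1^{\oplus\nu}\oplus H_2\oplus Y)$ to the $2$-cochains. It is injective modulo $\fm$ by Proposition \ref{H2}, and hence split injective. So $\mathsf b\chi$ is divisible by $e$ if and only if $y$ and all the coefficients $a_i\bff_j$ and $a_i\Delta(\bff)$ displayed above are. This gives (a), and (c) follows.

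(b) The space $B$ is graded and $\p_1,\p_2\in\Wo$. So we may assume that $\eta$ has degree zero, and we can use Proposition \ref{H2}. Apply Lemma \ref{inv} to $M\ot_\CC Z$ and to $(M/N_1)\ot_\CC Z\ot R_*$. It shows that the component of $\eta$ in $M\ot_\CC Z\ot R$ lies in $M+B$.

Let $\tau\in Z\ot\Lambda^2W$ be the other component, so that $\Wo\tau\subset N_2\nabla(Z\ot\Wo)$. We use Lemma \ref{inv} three more times. First, $\tau$ is invariant modulo $N_2$, so it has coefficients in $N_2Z$. Second, $\tau$ is invariant modulo $Z\ot\Lambda^2\Wo$, and $\Lambda^2W/\Lambda^2\Wo$ is an extension of $\Lambda^2R_*$ by $\Wo\ot R_*$. So $\tau\in N_2Z\ot\Lambda^2\Wo$. Third, $\nabla\tau$ is invariant, hence zero. The Poincar\'e lemma now gives $\tau\in N_2\nabla(Z\ot\Wo)+N_2\,\p_1\wedge\p_2$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Suppose first that $\CO$ is artinian, and argue by induction on its length. Choose $e$ as above, and let $\CA'$ be a quantization over $\CO$. By induction we may assume that its product is that of some $\CA=A^{\bff,\theta}$ plus $e\eta$, where $\eta$ is a cocycle.

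Let $v\in\Wo$, and choose derivations $\wt v$ of $\CA$ and $\wt v'$ of $\CA'$ lifting it. Then $\wt v'-\wt v$ has values in $\fm\CA$, and
\[\mathsf b(\wt v'-\wt v)=\pm e\,(v\eta).\]
So the class of $\eta$ satisfies the hypothesis of Lemma \ref{gauge}(b). Its component $\sum u_j\eta_j\in M$ is absorbed by replacing $\bff_j$ with $\bff_j+eu_j$, which does not change $\Delta(\bff)$. Its component in $N_2\,\p_1\wedge\p_2$ is absorbed by adding an element of $eN_2\subset\Delta(\bff)\fm_\CC$ to $\theta$. The remaining class lies in $B$, and it is removed by an isomorphism. This proves surjectivity.

Let $\varphi$ be an isomorphism between $A^{\bff,\theta}$ and $A^{\bff',\theta'}$. By induction the two pairs agree modulo $e$. So $\log\varphi$ is a derivation modulo $e$, and the difference of the two products is $\pm\mathsf b\log\varphi$. After division by $e$, the class of this difference lies in $B$. It is also the element of $M\oplus\CC\,\p_1\wedge\p_2$ given by $\bff'-\bff$ and $\theta'-\theta$. By Lemma \ref{gauge}(c) the two pairs are equal.

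Now let $\CO$ be arbitrary. The artinian case attaches to $\CA'$ a unique pair $(\bff,\theta)$ such that $\CA'\cong A^{\bff,\theta}$ modulo every $\fm^n$. We have $\theta\in\Delta(\bff)\fm_\CC$, because ideals of the complete noetherian ring $\CO\wh\ot\CC$ are closed. It remains to choose the isomorphisms compatibly. By the proof of Lemma \ref{gauge}(a), the automorphisms modulo $\fm^n$ are the exponentials of the cochains \eqref{chi} such that $y=0$, $a_i\bff\equiv0$ for $\chi_i\in H_1$, and $a_i\Delta(\bff)\equiv0$ for $\chi_i\in H_2$. By the Artin-Rees lemma there is $n_0$ such that any solution of these congruences modulo $\fm^{n+n_0}$ agrees modulo $\fm^n$ with an exact solution. So the automorphism groups satisfy the Mittag-Leffler condition, and the inverse limit of the sets of isomorphisms is non-empty. \qed

\subsection{Proof of Theorem \ref{main3}}
Filter $U(E)$ by the degree in $E/L$. The first page of the spectral sequence for $H^*(L,U(E))$ is $S^p\Wo\ot H^*(L,U)$, and its differential is the Koszul differential given by cup product. The Koszul complex $S\Wo\ot\Lambda W$ has cohomology $\Lambda(W/\Wo)$, concentrated in $p=0$. By Propositions \ref{cohU} and \ref{H2}, it follows that $H^1(L,U(E))\cong H_1$, and that
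\[H'=H^2(L,U)/(Z\ot\Wo\wedge W)\]
embeds in $H^2(L,U(E))$. The cokernel is filtered by $p\ge1$. In degrees belonging to $\Gamma$, its quotients embed in
\[(S^{p-1}\Wo\ot Z\ot\Lambda^3W)\oplus(S^p\Wo\ot M\ot_\CC Z\ot R).\]
So the cokernel has no $\Wo$-invariants, by Lemma \ref{inv}.

We again argue by induction on the length of $\CO$. Let $\varphi:A^{\bff,0}\to\CE$ be a linear map which lifts the inclusion and is multiplicative modulo $e$. Its defect is $e$ times a cocycle, whose class we denote by $o\in H^2(L,U(E))$. Repeat the proof of Lemma \ref{gauge}(a) for cochains $U\to\fm\CE$, using the lifts $\varphi\circ\wt\chi_i$ with $\chi_i\in H_1$. It shows that the analogue of $B$ is $B'=N_1\ot_\CC Z\ot R_*\subset H'$.

For $v\in\Wo$, choose $y\in\CE$ whose reduction lies in $E$ and acts on $L$ as $v$. The cochain $\ad y\circ\varphi-\varphi\circ\wt v$ has values in $\fm\CE$, and its coboundary is $e$ times a cocycle of class $\pm vo$. Hence $\Wo o\subset B'$. It follows that $o\in H'$, and then Lemma \ref{inv} gives $o\in M\oplus B'$. We remove the first component by changing $\bff$. We remove the second by composing $\varphi$ with $\exp(\sum a_i\wt\chi_i)$ for suitable $a_i\in\fm_\CC$ and $\chi_i\in H_1$. This proves existence.

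For uniqueness we prove a stronger statement by induction. If $\varphi$ and $\varphi'$ are lifts with parameters $\bff$ and $\bff'$, then $\bff'=\bff$, and
\[\varphi'=\exp(\ad u)\circ\varphi\circ\exp\Big(\sum_{\chi_i\in H_1}a_i\wt\chi_i\Big),\qquad u\in\fm\CE,\quad a_i\in\fm_\CC,\quad a_i\bff=0.\]
Suppose that this holds modulo $e$, and lift $u$ and the $a_i$. View the right side as a map on $A^{\bff',0}$. Its defect is a coboundary, since $\varphi'$ is a homomorphism. The components of the class of this defect in $M$ and in $B'$ are given by $\bff'-\bff$ and by the $a_i\bff$, so these all vanish. The two sides are then homomorphisms which differ by $e$ times a derivation $U\to U(E)$. Since $H^1(L,U(E))\cong H_1$, this difference is absorbed into $u$ and the $a_i$. \qed

\end{document}
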